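\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\ai}{\mathsf{a}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\tr}{tr}

\title{Variational formulas for LPP and TASEP with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

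\begin{abstract}
We prove that the geometric last passage time from a point to an arbitrary down-right lattice path is given by a variational problem, up to a polynomially small error in distribution. Away from the coordinate axes the problem involves a single Airy process, run on a clock determined by the path. Along the axes it involves Brownian last passage percolation. Nothing is assumed about the shape of the path, so the result covers parallel update TASEP with every initial condition. As an application we obtain a necessary and sufficient condition, in the form of an integral test, for the variational formula of Corwin, Liu and Wang.
\end{abstract}

\section{Introduction}

The totally asymmetric simple exclusion process (TASEP) and last passage percolation (LPP) are basic solvable models in the Kardar--Parisi--Zhang (KPZ) class. Their fluctuations remember the initial condition, and \cite{CQR} predicted that they do so through a variational problem. Corwin, Liu and Wang \cite{CLW} proved the one-point form of this prediction for geometric LPP and parallel update TASEP. If a down-right path $L_N$ looks like the graph of a function $\ell$ in a window of width $N^{2/3}$, then the passage time to $L_N$ satisfies
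\begin{equation}\label{eq:CLW}
\frac{G(L_N)-\mathbf a_0N}{\mathbf b_0N^{1/3}}\ \Rightarrow\ \sup_{s}\big(\A(s)-s^2+\ell(s)\big),
\end{equation}
where $\A$ is the Airy process. They assume that $|\ell(s)|\le C+c_1s^2$ with $c_1<1$. They also assume that, outside a window of width $N^{2/3+c_2}$, the path stays $N^{1/3+2c_2}$ away from the limit shape and avoids its two ends.

The limiting objects are now well understood. Continuous time TASEP converges to the KPZ fixed point \cite{MQR}, parallel update TASEP has exact formulas for general data \cite{MR}, and geometric LPP converges to the directed landscape \cite{DV}. Local convergence to the Airy line ensemble is known in all directions, including degenerate ones \cite{DNV}. To our knowledge, every limit theorem for general initial data assumes a growth condition that confines the maximizer to one window, or to a bounded number of windows as at a shock \cite{FN}. Without such a condition \eqref{eq:CLW} can fail. A path may approach the limit shape in as many as $N^{1/3}$ windows, each with its own fluctuation scale, and the maximum may be decided by rare events in all of them together.

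In this paper we remove the hypotheses. Let $a(p)$ and $\sigma(p)$ be the Tracy--Widom centering and scale of the passage time to a point $p$. To each down-right path $L$ we attach an explicit clock $\tau$. Theorem \ref{thm:main} states that
\[
\sup_h\Big|\Prob\big(G(L)\le h\big)-\Prob\Big(\max_{p\in L}\big(a(p)+\sigma(p)\A(\tau(p))\big)\le h\Big)\Big|\le Ck^{-c}
\]
for \emph{every} path $L$ at distance $k$ from the axes. At bounded distance from the axes the Airy description is false. Theorem \ref{thm:all} supplies the missing terms and holds for all paths. Theorem \ref{thm:iff} then determines exactly when \eqref{eq:CLW} is true. In particular one may take $\ell(s)=s^2-\lambda(\log|s|)^{2/3}$ for large $|s|$, with $\lambda>(3/4)^{2/3}$. Our bounds are polynomial, but we do not obtain the optimal exponent.

We outline the proof. Local convergence is not enough, because errors must be summed over polynomially many windows. We expand the correlation kernel along the path in Meixner functions, as in \cite{BO1,BO2}. A determinant inequality, related to the bounds for chronological products in \cite{PS}, then compares LPP with the Airy process on blocks of polynomial length. The error is small \emph{relative} to the probability of exceeding the barrier in the block. Blocks are decoupled by Newman's inequality \cite{New}. Positive association was used earlier to study the maximum of the Airy$_1$ process \cite{Pu}; see \cite{BB,ChP} for further results on extremes of Airy processes. Finally, we pass from a sparse set of points to the whole path by the stationary comparison of \cite{CP}, the exit point argument of \cite{EJS} and the Gibbs property of \cite{CH}.

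\subsection*{Organization of the paper}
Section \ref{sec:results} states the results and the technical tools. Theorems \ref{thm:main}, \ref{thm:all}, \ref{thm:TASEP} and \ref{thm:barrier} are proved in Section \ref{sec:main}, and the criterion in Section \ref{sec:iff}. Section \ref{sec:kernel} contains the determinantal estimates and Section \ref{sec:Airy} the estimates for the Airy process. The appendix proves the regularity lemma.

\section{Models and main results}\label{sec:results}

\subsection{Point-to-curve LPP}

Fix $q\in(0,1)$ and put $r=\sqrt q$. Positive constants $c,C$, and the constants in $O(\cdot)$ and $\asymp$, depend only on $q$ unless stated otherwise. We fix
\[
\eta=10^{-3},\qquad c_*=\eta/10,\qquad \omega(x)=\exp\big(-\tfrac43\max(x,0)^{3/2}\big).
\]

Let $w(i,j)$, $i,j\ge1$, be independent with $\Prob(w(i,j)=k)=(1-q)q^k$ for $k\ge0$. For $p=(m,n)$ let $G(p)$ be the largest total weight of an up-right path from $(1,1)$ to $p$, and let $G(S)=\max_{p\in S}G(p)$. A \emph{down-right path} $L$ is a finite sequence of points of $\mathbb N^2$ with steps $(1,0)$ and $(0,-1)$. We write $p\preceq p'$ if $m\le m'$ and $n\ge n'$. A half turn of the lattice transforms the point-to-curve time of \cite{CLW}, when it is finite, into $G(L)$.

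Put $\kappa=\min(m,n)$, $\bar\kappa=\max(m,n)$, $\X=\sqrt m+r\sqrt n$, $\Y=\sqrt n+r\sqrt m$, and
\begin{equation}\label{eq:defs}
a=\frac{q(m+n)+2r\sqrt{mn}}{1-q},\quad
\sigma=\frac1{1-q}\Big(\frac{r\X^2\Y^2}{\sqrt{mn}}\Big)^{1/3},\quad
\rho=\Big(\frac{rmn}{\X\Y}\Big)^{1/3},\quad
\vartheta=\frac12\log\frac mn .
\end{equation}
All of these are functions of $p$; the first two are the constants of \cite{J00}. The \emph{clock} of $L$ is defined, up to an additive constant, by
\[
\tau(p')-\tau(p)=\rho(p)\big(\vartheta(p')-\vartheta(p)\big)\qquad\text{for consecutive points $p,p'$ of $L$.}
\]

We use the following elementary facts throughout. First,
\[
a\asymp\bar\kappa,\qquad \sigma\asymp\bar\kappa^{1/2}\kappa^{-1/6},\qquad \rho\asymp\kappa^{1/3}.
\]
Second, for $p\preceq p'$ on $L$, the number $\Delta=\vartheta(p')-\vartheta(p)$ is the sum of the nonnegative terms $\frac12\log(m'/m)$ and $\frac12\log(n/n')$. Hence $\kappa,\bar\kappa,\sigma,\rho$ change by factors $e^{O(\Delta)}$ between $p$ and $p'$, and $\tau(p')-\tau(p)=\rho(p)\Delta e^{O(\Delta)}$. In particular the steps of $\tau$ are $O(\kappa^{-2/3})$, and $\kappa^{1/3}$ is a Lipschitz function of $\tau$.

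\subsection{Main results on fluctuations in point-to-curve LPP}

\begin{thm}\label{thm:main}
Let $L$ be any down-right path, let $k\ge1$, and let $S\subset L$ be a nonempty set on which $\kappa\ge k$. Then
\[
\sup_{h\in\R}\Big|\Prob\big(G(S)\le h\big)-\Prob\Big(\max_{p\in S}\big(a(p)+\sigma(p)\A(\tau(p))\big)\le h\Big)\Big|\le Ck^{-c_*}.
\]
\end{thm}

\begin{rmk}
The error cannot tend to zero for bounded $k$, since $G(m,1)$ is asymptotically Gaussian. The exponent cannot exceed $1/3$, since $G(k,k)$ is an integer with fluctuations of order $k^{1/3}$.
\end{rmk}

To treat paths that reach the axes, let $B_1,B_2,\dots$ be independent standard Brownian motions and put
\[
\mathcal B(t,n)=\max_{0=t_0\le\dots\le t_n=t}\ \sum_{i=1}^n\big(B_i(t_i)-B_i(t_{i-1})\big).
\]
Let $\mathcal B'$ be a copy of $\mathcal B$. Given $L$, put $N=\max_L\bar\kappa$ and $K=\lceil N^{1/10}\rceil$, and let $k$ be uniform on $\{K,\dots,2K-1\}$. Take $\A,\mathcal B,\mathcal B',k$ independent, and define
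\[
\G(p)=\begin{cases}
\big(qm+r\mathcal B(m,n)\big)/(1-q)&\text{if $n\le k$ and $n\le m$},\\
\big(qn+r\mathcal B'(n,m)\big)/(1-q)&\text{if $m\le k$ and $m<n$},\\
a(p)+\sigma(p)\A(\tau(p))&\text{if $\kappa(p)>k$}.
\end{cases}
\]

\begin{thm}\label{thm:all}
There is an absolute constant $c_{**}>0$ such that, for every down-right path $L$,
\[
\sup_{h\in\R}\Big|\Prob\big(G(L)\le h\big)-\Prob\Big(\max_{p\in L}\G(p)\le h\Big)\Big|\le CN^{-c_{**}}.
\]
\end{thm}

\subsection{TASEP with arbitrary initial data}

In parallel update TASEP, at each time step every particle with an empty site on its right jumps there with probability $1-q$. The time at which the height at a given site passes a given level has the law of $\max_{p\in L}(G(p)+m+n-1)$. Here $L$ is the part of the initial height profile in the backward cone of that site and level; see \cite[Section 2.3]{CLW}. The next theorem therefore gives the one-point law for every initial configuration.

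\begin{thm}\label{thm:TASEP}
Theorems \ref{thm:main} and \ref{thm:all} remain true when $m+n-1$ is added both to $G(p)$ and to its approximation at $p$.
\end{thm}

\subsection{A necessary and sufficient condition for \eqref{eq:CLW}}

As in \cite{CLW}, put
\[
\mathbf a_0=\frac{2r}{1-r},\quad \mathbf b_0=\frac{r^{1/3}(1+r)^{1/3}}{1-r},\quad \mathbf c_0=\frac{(1+r)^{2/3}}{r^{1/3}},\quad \mathbf d_0=\frac{\mathbf b_0}{\mathbf a_0}.
\]
Let $L_N$ be down-right paths. For $p\in L_N$ put
\[
s(p)=\frac{m-n}{2\mathbf c_0N^{2/3}},\qquad \ell_N(p)=\frac{m+n-2N}{2\mathbf d_0N^{1/3}}.
\]
Let $\ell:\R\to[-\infty,\infty)$ be upper semicontinuous and not identically $-\infty$. We say that $L_N$ has \emph{local profile} $\ell$ if the hypographs converge locally. This means that $\limsup\ell_N(p_N)\le\ell(s)$ whenever $p_N\in L_N$ and $s(p_N)\to s$ along a subsequence, and that for each $s$ with $\ell(s)>-\infty$ there are $p_N\in L_N$ with $s(p_N)\to s$ and $\ell_N(p_N)\to\ell(s)$. We normalize the clock by $\tau(p_N)=s(p_N)$ along one sequence of the latter kind. Put
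\[
H_N=\frac{G(L_N)-\mathbf a_0N}{\mathbf b_0N^{1/3}},\qquad H=\sup_s\big(\A(s)-s^2+\ell(s)\big)\in(-\infty,\infty].
\]

For a finite set $O$ of pairs $(t,\xi)\in\R^2$, write $\psi=\max(\xi,1)$ and define, with $\max\emptyset=0$,
\[
\Capa(O)=\int_\R\max\Big\{\psi^{-1/2}e^{-\frac43\psi^{3/2}}:\ (t,\xi)\in O,\ |t-t'|\le1/\psi\Big\}\,dt'.
\]
Finally, put
\[
\xi_{N,x}(p)=\frac{\mathbf a_0N+x\mathbf b_0N^{1/3}-a(p)}{\sigma(p)},\qquad
I_N(M,x)=\Capa\big\{(\tau(p),\xi_{N,x}(p)):p\in L_N,\ |s(p)|>M\big\}.
\]

\begin{thm}\label{thm:iff}
Let $L_N$ have local profile $\ell$, and let $x_*=\inf\{x:\Prob(H\le x)>0\}$. Then $H_N\Rightarrow H$ in $(-\infty,\infty]$ if and only if
\begin{equation}\label{eq:test}
\lim_{M\to\infty}\limsup_{N\to\infty}I_N(M,x)=0\qquad\text{for every $x>x_*$.}
\end{equation}
\end{thm}

\begin{cor}\label{cor:log}
Let $L_N$ have local profile $\ell$. Suppose that for some $\lambda>(3/4)^{2/3}$ and $A<\infty$,
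\begin{equation}\label{eq:log}
\mathbf a_0N-a(p)\ge\sigma(p)\big(\lambda\log^{2/3}(2+|\tau(p)|)-A\big)\qquad\text{for all $N$ and $p\in L_N$.}
\end{equation}
Then $H_N\Rightarrow H$.
\end{cor}

\begin{rmk}
The hypotheses of \cite{CLW} make $\xi_{N,0}$ grow quadratically in the central window and polynomially in $N$ outside it, so they are a special case of \eqref{eq:log}. In any fixed cone about the diagonal, their distance $N^{1/3+2c_2}$ is replaced by $CN^{1/3}(\log N)^{2/3}$. The constant $(3/4)^{2/3}$, which governs the growth of $\A$ \cite{BB}, cannot be lowered. Indeed, if $\lambda<(3/4)^{2/3}$ and $L_N$ attains \eqref{eq:log} up to $O(N^{1/3})$ on a stretch $M_N\le\tau\le2M_N$ inside such a cone, with $M_N\to\infty$, then $I_N(M,x)\to\infty$.
\end{rmk}

\subsection{The Airy process}

Let $\ai_x\in L^2(0,\infty)$ be the function $y\mapsto\Ai(x+y)$. The Airy process is stationary and continuous. For $t_1<\dots<t_M$ one has $\Prob(\A(t_i)\le\xi_i\ \forall i)=\det(I-K^{\Ai})$ on $\bigoplus_iL^2(0,\infty)$, where \cite{PrS,J03}
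\begin{equation}\label{eq:KAi}
K^{\Ai}_{ij}=\begin{cases}
\int_0^\infty e^{-|\lambda||t_i-t_j|}\,\ai_{\xi_i+\lambda}\otimes\ai_{\xi_j+\lambda}\,d\lambda,&i\le j,\\[2pt]
-\int_{-\infty}^0e^{-|\lambda||t_i-t_j|}\,\ai_{\xi_i+\lambda}\otimes\ai_{\xi_j+\lambda}\,d\lambda,&i>j.
\end{cases}
\end{equation}
This is the correlation kernel of the Airy line ensemble, whose top line is $\A$. We use the following known facts.
\begin{itemize}
\item $\|\ai_x\|^2\le C(1+|x|)^{1/2}\omega(x)$ for all $x$, and $\|\ai_x\|^2\asymp\omega(x)/x$ for $x\ge\frac12$.
\item $\bar F(x):=\Prob(\A(0)>x)\asymp\max(x,1)^{-3/2}\omega(x)$, and $\Prob(\A(0)\le-x)\le Ce^{-cx^3}$ for $x\ge0$.
\item Given the rest of the parabolic line ensemble, $\A(t)-t^2$ on an interval is a Brownian bridge of variance $2$ conditioned to stay above the second line. It stochastically dominates the unconditioned bridge \cite{CH}.
\item On $[0,1]$, the law of $\A(t)-t^2-\A(0)$ has a bounded density with respect to Brownian motion of variance $2$ \cite{Dau}.
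\end{itemize}

\begin{prop}\label{prop:Gibbs}
\begin{enumerate}
\item[(a)] For $x\ge1$, $\Prob(\max_{[0,1/x]}\A>x)\le C\bar F(x)$. Consequently $\Prob(\max_{[0,1]}\A>x)\le C\omega(x)$ for all $x$.
\item[(b)] Let $T\subset[0,1]$ be finite and $Z=\max_{t\in T}(\A(t)-\xi_t)$, with $\xi_t$ arbitrary. For $\epsilon>0$ and $D\ge1$,
\[
\Prob(-\epsilon<Z\le0)\le CD\epsilon\,\Prob(Z>-\epsilon)+Ce^{-cD^{3/2}}.
\]
\end{enumerate}
\end{prop}

For a finite set $O$ of pairs let $P(O)=\Prob\big(\A(t)\le\xi\text{ for all }(t,\xi)\in O\big)$.

\begin{prop}\label{prop:cap}
\begin{enumerate}
\item[(a)] $c\min(1,\Capa O)\le1-P(O)\le C\Capa O$.
\item[(b)] Let $T\subset[-J,J]^2$ have at most $J$ elements, and suppose $|t|\ge M\ge2J+2$ on $O$. Then
\[
P(T\cup O)\le P(T)\big(1-c\min(1,\Capa O)\big)+C_J/M,
\]
where $C_J$ depends on $J$ and $c$ does not.
\end{enumerate}
\end{prop}

\subsection{Main technical tools}

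Fix a path $L$. We compare \emph{two models} on $L$, namely
\[
\chi(p)=\frac{G(p)-a(p)}{\sigma(p)}\qquad\text{and}\qquad\tilde\chi(p)=\A(\tau(p)).
\]
For $S\subset L$ and a barrier $\xi:S\to\R$, let $E(S,\xi)=\{\chi\le\xi\text{ on }S\}$ and $\tilde E(S,\xi)=\{\tilde\chi\le\xi\text{ on }S\}$. The \emph{sectors} of $L$ are $L_j=\{p\in L:j\le\vartheta(p)<j+1\}$, $j\in\mathbb Z$. Put $\kappa_j=\min_{L_j}\kappa$. Then $\kappa\asymp\kappa_j$ on $L_j$, and the clock advances by $O(\kappa_j^{1/3})$ across $L_j$. Define
\[
\Err(S)=\sum_{j:\,L_j\cap S\ne\emptyset}\kappa_j^{-c_*}.
\]

\begin{thm}\label{thm:barrier}
For all $L$, $S$ and $\xi$, we have $|\Prob(E(S,\xi))-\Prob(\tilde E(S,\xi))|\le C\Err(S)$.
\end{thm}

The proof rests on three lemmas. Put $\epsilon(p)=\kappa(p)^{-\eta/2}\log^2\kappa(p)$.

\begin{lem}\label{lem:reg}
\begin{enumerate}
\item[(a)] For all $p$ and $x\ge0$, $\Prob(\chi(p)\ge x)\le\exp(-x\min(\sqrt x,c\rho(p)))$.
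\item[(b)] Let $\kappa_j$ be large. In both models the following holds outside an event of probability $C/\kappa_j$. If $p\in L_j$, $p'\in L$, $|\tau(p)-\tau(p')|\le\kappa(p)^{-\eta}$ and $|x|\le2\log\kappa(p)$, then $\chi(p')\le x-\epsilon(p')$ implies $\chi(p)\le x$.
\end{enumerate}
\end{lem}

In the next two lemmas $A\ge1$ is fixed, and the constants may depend on it.

\begin{lem}\label{lem:block}
Let $B\subset L$, and let $\kappa$, evaluated at the first point of $B$, be large. Suppose that the clock values on $B$ are at least $\kappa^{-\eta}/A$ apart and have diameter at most $A\kappa^{4\eta}$. If $|\xi|\le A\log\kappa$ on $B$, then
\[
|\Prob(E(B,\xi))-\Prob(\tilde E(B,\xi))|\le C\kappa^{-1/5}\sum_{p\in B}\omega(\xi(p)).
\]
\end{lem}

For a single point this gives, for $\kappa$ large and $|\xi|\le A\log\kappa$,
\begin{equation}\label{eq:onept}
\Prob(\chi(p)>\xi)=\bar F(\xi)+O(\kappa^{-1/5}\omega(\xi)).
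\end{equation}

\begin{lem}\label{lem:cov}
In both models, for distinct $p,p'\in L$ and any levels $\xi,\xi'$,
\[
\Cov\big(\one_{\chi(p)\le\xi},\one_{\chi(p')\le\xi'}\big)\le C\,\Theta(p,\xi|p')\,\Theta(p',\xi'|p),
\]
where the numbers $\Theta$ have the following properties.
\begin{enumerate}
\item[(a)] If $\kappa=\kappa(p)$ is large, $|\xi|\le A\log\kappa$, and $|\tau(p)-\tau(p')|\ge g$ with $\kappa^{\eta/10}\le g\le\kappa^{3\eta}$, then $\Theta(p,\xi|p')\le C\omega(\xi)\log\kappa/g$.
\item[(b)] In the LPP model, $\Theta(p,\xi|p')\le C$ if $|\vartheta(p)-\vartheta(p')|\ge2$.
\end{enumerate}
\end{lem}

The indicators $\one_{\chi(p)\le\xi(p)}$ are decreasing functions of independent weights, so they are associated. The same holds for $\tilde\chi$, because $\A$ is a limit of LPP \cite{J03}. Thus in both models, if $S$ is partitioned into sets $B$, we have Newman's inequality \cite{New}
\begin{equation}\label{eq:Newman}
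0\le\Prob(E(S,\xi))-\prod_B\Prob(E(B,\xi))\le\sum\Cov\big(\one_{\chi(p)\le\xi(p)},\one_{\chi(p')\le\xi(p')}\big).
\end{equation}
The sum is over pairs of points in different sets. For two sets, \eqref{eq:Newman} holds because the sum of some indicators minus their product is an increasing function of them. The general case follows by induction.

\section{Proof of Theorems \ref{thm:main}, \ref{thm:all}, \ref{thm:TASEP} and \ref{thm:barrier}}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:barrier}}

We may assume that $\Err=\Err(S)$ is small, so that $\kappa$ is large on $S$. We may also extend $L$ so that it fully crosses every sector that meets $S$, and the neighboring sectors. Call $(S,\xi)$ \emph{sparse} if, for a large constant $A=A(q)$,
\begin{equation}\label{eq:sparse}
|\xi(p)|\le2\log\kappa(p),\qquad|\tau(p)-\tau(p')|\ge\tfrac12\kappa(p)^{-\eta},\qquad\sum_{p\in S\cap L_j}\omega(\xi(p))\le A\kappa_j^{5\eta/4}
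\end{equation}
for all distinct $p,p'\in S$ and all $j$.

\begin{lem}\label{lem:sparse}
Theorem \ref{thm:barrier} holds for sparse $(S,\xi)$.
\end{lem}

\begin{proof}
Give each $p\in S$ the mass $\omega(\xi(p))$. If $L_j$ meets $S$, divide its clock range into intervals with lengths in $[\kappa_j^{4\eta},2\kappa_j^{4\eta}]$. In each of them choose a subinterval of length $\kappa_j^{2\eta}$ that carries at most a fraction $2\kappa_j^{-2\eta}$ of its mass. Call these subintervals \emph{gaps}, and call a sector that misses $S$ a gap too. By \eqref{eq:onept}, deleting the points in the gaps changes both probabilities by at most $C\sum_j\kappa_j^{-3\eta/4}\le C\Err$.

The gaps divide the remaining points into blocks $B$, to which Lemma \ref{lem:block} applies. Points $p,p'$ in different blocks satisfy $|\tau(p)-\tau(p')|\ge c\max(\kappa(p),\kappa(p'))^{2\eta}$. By Lemma \ref{lem:cov}(a), in both models the right side of \eqref{eq:Newman} is at most
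\[
C\Big(\sum_{p\in S}\omega(\xi(p))\kappa(p)^{-2\eta}\log\kappa(p)\Big)^2\le C\Big(\sum_j\kappa_j^{-3\eta/4}\log\kappa_j\Big)^2\le C\Err.
\]
By Lemma \ref{lem:block}, the two products over blocks differ by at most $C\sum_j\kappa_j^{5\eta/4-1/5}\le C\Err$.
\end{proof}

Theorem \ref{thm:barrier} follows from Lemma \ref{lem:sparse} and the next lemma.

\begin{lem}\label{lem:reduce}
Either $E(S,\xi)$ and $\tilde E(S,\xi)$ both have probability $O(\Err)$, or there is $S'\subset S$ such that $(S',\xi)$ is sparse and replacing $S$ by $S'$ changes both probabilities by $O(\Err)$.
\end{lem}

\begin{proof}
\emph{Extreme levels.} If $\xi(p)<-\log\kappa(p)$ for some $p$, then \eqref{eq:onept} at level $-\log\kappa(p)$ gives the first alternative. Next, choose $O(\kappa_j^{1/3+\eta})$ points of $L_j$ such that every $p\in L_j$ is within clock distance $\kappa(p)^{-\eta}$ of one of them. At each chosen point, either model exceeds $\frac12\log\kappa_j$ with probability at most $Ce^{-c\log^{3/2}\kappa_j}$. By Lemma \ref{lem:reg}(b), either model exceeds $\log\kappa_j$ somewhere on $L_j$ with probability at most $C/\kappa_j$. So we may delete the points with $\xi>\log\kappa$, and assume that $|\xi|\le\log\kappa$ on $S$.

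\emph{Total mass.} A \emph{window} is a nonempty set $W=S\cap L_j\cap\{i\le\tau<i+1\}$ with $i\in\mathbb Z$. Put $\omega_W=\max_W\omega(\xi)$. Suppose that $\sum_{W\subset L_j}\omega_W>\kappa_j^{\eta/4}$ for some $j$, and put $g=\lceil\kappa_j^{\eta/8}\rceil$. Take a maximizing point from each window whose index $i$ lies in a suitable class modulo $g+1$. These points are at least $g$ apart and have total mass $\mathfrak m\ge c\kappa_j^{\eta/8}$. Let $Z$ count those at which the barrier is exceeded. In both models, \eqref{eq:onept} and Lemma \ref{lem:cov}(a) give
\[
\E Z\ge c\,\mathfrak m/\log^2\kappa_j,\qquad\Var Z\le\E Z+C\mathfrak m^2g^{-2}\log^2\kappa_j.
\]
By Chebyshev's inequality $\Prob(Z=0)\le C\kappa_j^{-\eta/10}$, which gives the first alternative. So we may assume that
\begin{equation}\label{eq:mass}
\sum_{W\subset L_j}\omega_W\le\kappa_j^{\eta/4}\qquad\text{for all $j$.}
\end{equation}

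\emph{A net.} Examine the points of $S$ in increasing order of $\xi$. Put $p$ into $S'$ unless a point already chosen is within clock distance $\kappa(p)^{-\eta}$ of it. A window contains $O(\kappa^\eta)$ points of $S'$. By \eqref{eq:mass}, both $(S',\xi)$ and $(S',\xi-\epsilon)$ are sparse. Every $p\in S$ is within $\kappa(p)^{-\eta}$ of some $p'\in S'$ with $\xi(p')\le\xi(p)$. Hence, in both models, Lemma \ref{lem:reg}(b) gives
\[
\Prob(E(S',\xi-\epsilon))-C\Err\le\Prob(E(S,\xi))\le\Prob(E(S',\xi)).
\]
By Lemma \ref{lem:sparse} it remains to bound $\Prob(\tilde E(S',\xi))-\Prob(\tilde E(S',\xi-\epsilon))$. On the difference of these events there is a window $W$ with $-\max_W\epsilon<\max_{W\cap S'}(\tilde\chi-\xi)\le0$. Apply Proposition \ref{prop:Gibbs}(b) with $D=\log^2\kappa_j$, then Proposition \ref{prop:Gibbs}(a) and \eqref{eq:mass}. The difference has probability at most
\[
C\sum_j\sum_{W\subset L_j}\big(\kappa_j^{-\eta/2}\omega_W\log^4\kappa_j+e^{-c\log^3\kappa_j}\big)\le C\Err.\qedhere
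\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

We prove Theorem \ref{thm:TASEP} at the same time. Let $\gamma=0$ for LPP and $\gamma=1$ for TASEP. The level $h$ corresponds to the barrier
\[
\xi(p)=\big(h-\gamma(m+n-1)-a(p)\big)/\sigma(p).
\]
Put $N=\max_S\bar\kappa\ge k$. Then $S$ has at most $2N$ points, and $\sigma\le C\sqrt N$ on $S$.

Suppose $h\le c_1N$ with $c_1$ small. Then both probabilities are $O(1/N)$, as one sees at a point with $\bar\kappa=N$. For $G$ use the sum of one row or column, and for $\A$ use the lower tail.

Suppose $h>c_1N$. For small $c_2$, the points with $\bar\kappa\le c_2N$ have $\xi\ge c\sqrt N$. By Lemma \ref{lem:reg}(a), deleting them changes both probabilities by at most $CNe^{-c\sqrt N}$. On the remaining points $\kappa=\bar\kappa e^{-2|\vartheta|}\asymp Ne^{-2|\vartheta|}$ and $\kappa\ge k$. So $\Err$ is bounded by a geometric series with sum $O(k^{-c_*})$, and Theorem \ref{thm:barrier} applies. \qed

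\subsection{Proof of Theorem \ref{thm:all}}

Again let $\gamma\in\{0,1\}$. The two reductions just made apply to $\G$ as well, since $B_1(m)\le\mathcal B(m,n)\le2\sum_{i\le2K}\max_{[0,N]}|B_i|$ for $n\le2K$ and $m\le N$. We may thus assume that $N$ is large and restrict to the set $S$ of points with $\bar\kappa>c_2N$.

Fix the value of $k$. Let $U_k$ and $V_k$ be the events that the level $h$ is not exceeded on $S\cap\{\kappa\le k\}$ and on $S\cap\{\kappa>k\}$, respectively. Let $\tilde U_k$ and $\tilde V_k$ be the corresponding events for $\G$; these two are independent. By Section \ref{sec:pfmain}, $\Prob(V_k)=\Prob(\tilde V_k)+O(K^{-c_*})$. It remains to compare $U_k$ with $\tilde U_k$, and to bound $\Cov(\one_{U_k},\one_{V_k})$ on average over $k$.

\paragraph{The axes.} We argue as in \cite{BS,BM}. By \cite{KMT}, $N$ centered partial sums of the weights can be coupled with a Brownian motion to within $C\log N$, except with probability $N^{-2}$. Apply this to each of the first $2K$ rows and columns, omitting the square $[1,2K]^2$. The rows and columns are then independent. With probability $1-O(1/N)$, the square contributes $O(\sqrt K\log N)$ to each centered partial sum, and
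\[
|G(p)-\G(p)|\le CK^{3/2}\log N\le K^2\qquad\text{on }S\cap\{\kappa\le k\}.
\]
Add a drift $CK^2/N$ on $[0,N]$ to each of the $4K$ Brownian motions. This raises every such $\G(p)$ by at least $2K^2$, because $\bar\kappa>c_2N$. It changes their joint law by $O(K^{5/2}N^{-1/2})$ in total variation. Hence $\Prob(U_k)=\Prob(\tilde U_k)+O(N^{-1/4})$.

\paragraph{Decoupling.} Put $d=\lceil K^{9/10}\rceil$ and $k_0=\lceil K^{\eta/2}\rceil$. The events $V_k$ increase with $k$, so the average of $\Prob(V_{k+d}\setminus V_k)$ over $k$ is at most $d/K$. We may therefore replace $V_k$ by $V_{k+d}$.

Let $S_0,S_1,S_2$ be the parts of $S$ where $\kappa\le k_0$, $k_0<\kappa\le k$ and $\kappa>k+d$, respectively. In $S_0$ only the outermost point of each of the first $k_0$ rows and columns matters, so we may assume $|S_0|\le2k_0$. Apply Lemma \ref{lem:reduce} to $S_1$ and to $S_2$. If the first alternative holds for either set, the covariance is $O(k_0^{-c_*})$. Otherwise, at the same cost, we may replace them by sparse subsets $S_1'$ and $S_2'$.

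Let $p\in S_0\cup S_1'$ and $p'\in S_2'$. Since $\kappa^{1/3}$ is Lipschitz in $\tau$,
\[
|\tau(p)-\tau(p')|\ge c\,\kappa(p')^{1/3}d/K\ge\kappa(p')^{2\eta}\ge\kappa(p)^{2\eta}.
\]
If $p\in S_0$, then also $|\vartheta(p)-\vartheta(p')|\ge\frac12\log(K/k_0)\ge2$. By \eqref{eq:Newman}, Lemma \ref{lem:cov} and \eqref{eq:sparse}, the remaining covariance is at most
\[
C(k_0+1)\sum_{p'\in S_2'}\omega(\xi(p'))\kappa(p')^{-2\eta}\log\kappa(p')\le Ck_0K^{-3\eta/4}\log K.
\]
Every error is a fixed negative power of $N$. This proves Theorem \ref{thm:all} and completes the proof of Theorem \ref{thm:TASEP}. \qed

\section{Proofs of Theorem \ref{thm:iff} and Corollary \ref{cor:log}}\label{sec:iff}

\subsection{Proof of Theorem \ref{thm:iff}}

Put $F(x)=\Prob(H\le x)$. Fix $x$, and write $\xi=\xi_{N,x}$ and $h_N=\mathbf a_0N+x\mathbf b_0N^{1/3}$.

\paragraph{The central part.} Fix $M$. A down-right path has slope at most one in rotated coordinates, so the points of $L_N$ with $|s|\le M$ are within $O(N^{2/3})$ of $(N,N)$. There $\sigma/(\mathbf b_0N^{1/3})$ and $\mathbf c_0\rho/N^{1/3}$ are $1+O(N^{-1/3})$. Moreover $a=\frac12\mathbf a_0(m+n)-\frac r{1-q}(\sqrt m-\sqrt n)^2$. Hence, uniformly on these points,
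\begin{equation}\label{eq:local}
\tau(p)=s(p)+o(1),\qquad\xi(p)=(1+o(1))\big(x+s(p)^2-\ell_N(p)\big)+o(1).
\end{equation}
For large $M$ and $N$, monotonicity of $\tau$ also shows that $|s(p)|>M$ implies $|\tau(p)|>M/2$.

By \eqref{eq:local} and continuity of $\A$, we have $\limsup_N\max_{|s(p)|\le M}(\A(\tau(p))-\xi(p))<0$ on the event $H<x$. Theorem \ref{thm:main} gives
\begin{equation}\label{eq:liminf}
\liminf_N\Prob\big(G(L_N\cap\{|s|\le M\})\le h_N\big)\ge\Prob(H<x).
\end{equation}
Conversely, the supremum defining $H$ can be restricted to a fixed countable set. So for $\varepsilon>0$ there are finitely many $s_i$ with $\Prob(\A(s_i)-s_i^2+\ell(s_i)\le x\ \forall i)\le F(x)+\varepsilon$. Let $T_N\subset L_N$ consist of points approximating the pairs $(s_i,\ell(s_i))$. By \eqref{eq:local} and Theorem \ref{thm:main},
\begin{equation}\label{eq:limsup}
\lim_N\Prob(G(T_N)\le h_N)=\lim_N\Prob(\tilde E(T_N,\xi))\le F(x)+\varepsilon.
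\end{equation}
In particular $\limsup_N\Prob(H_N\le x)\le F(x)$. So only the continuity points $x>x_*$ of $F$ need attention. Since $I_N(M,x)$ decreases in $x$, it is also enough to verify \eqref{eq:test} at those points.

\paragraph{Sufficiency.} Assume \eqref{eq:test} and fix $k$. For each $M$, the points with $\kappa<k$ have $|s|>M$ when $N$ is large. Each contributes at least $2\psi^{-3/2}\omega(\psi)$ to $I_N(M,x)$. Hence
\begin{equation}\label{eq:axis}
\min\{\xi(p):p\in L_N,\ \kappa(p)<k\}\to\infty\qquad\text{as }N\to\infty.
\end{equation}
The maximum of $G$ over these points is attained among at most $2k$ fixed ones. By Lemma \ref{lem:reg}(a) it exceeds $h_N$ with probability $o(1)$. On the points with $\kappa\ge k$ and $|s|>M$, Theorem \ref{thm:main} and Proposition \ref{prop:cap}(a) bound the probability of exceeding $h_N$ by $CI_N(M,x)+Ck^{-c_*}$. Let $N$, and then $M$ and $k$, tend to infinity, and use \eqref{eq:liminf}.

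\paragraph{Necessity.} Assume $\Prob(H_N\le x)\to F(x)>0$. We first prove \eqref{eq:axis} for every $k$. If it fails, then along a subsequence there are $p_N=(m,n)\in L_N$ with, say, $n$ bounded and $\xi(p_N)$ bounded above. Then $m\ge cN$ and $h_N\le qm/(1-q)+O(\sqrt m)$. By the central limit theorem, $\sum_{i\le m}w(i,1)>h_N$ with probability at least some $c'>0$. This event is independent of the passage times from $(1,2)$ to $T_N$. Those times are at most $G(T_N)$, and they also satisfy \eqref{eq:limsup}. So $F(x)\le(1-c')(F(x)+\varepsilon)$ for every $\varepsilon$, a contradiction.

Next, for fixed $k$, the points with $\kappa<k$ contribute $o(1)$ to $I_N(M,x)$. Indeed, by \eqref{eq:axis} they have $\bar\kappa\le CN$. Those with $\bar\kappa\le c_2N$ are $O(N)$ in number and have $\xi\ge c\sqrt N$. The clock values of the others lie in a bounded number of unit intervals, and \eqref{eq:axis} applies to them.

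Now suppose that the limit in \eqref{eq:test} exceeds some $\varepsilon_0\in(0,1)$. For all $M$ and $k$, the set $O_N=L_N\cap\{|s|>M,\ \kappa\ge k\}$ then has capacity at least $\varepsilon_0$ for infinitely many $N$. Apply Theorem \ref{thm:main} to $T_N\cup O_N$, followed by Proposition \ref{prop:cap}(b) and \eqref{eq:limsup}. For large $M$ this gives
\[
F(x)\le(1-c\varepsilon_0)(F(x)+\varepsilon)+C_\varepsilon/M+Ck^{-c_*}.
\]
Letting $M,k\to\infty$ and then $\varepsilon\to0$ gives a contradiction. \qed

\subsection{Proof of Corollary \ref{cor:log}}

If $\bar\kappa(p)\ge c_2N$, then $\sigma(p)\ge cN^{1/3}$ and $\xi_{N,x}-\xi_{N,0}$ is bounded. Otherwise $\xi_{N,x}=(1+o(1))\xi_{N,0}$. So for large $N$ we have $\xi_{N,x}\ge\lambda'\log^{2/3}(2+|\tau|)-A'$ with $\lambda'>(3/4)^{2/3}$. The integrand in $I_N(M,x)$ is then $O(|t'|^{-1-\delta})$ for some $\delta>0$, and it vanishes for $|t'|<M/2-1$. Hence \eqref{eq:test} holds. \qed

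\section{The Meixner kernel and proofs of Lemmas \ref{lem:block} and \ref{lem:cov}}\label{sec:kernel}

\subsection{The kernel along a path}

The vector $(G(p))_{p\in L}$ has the law of the first rows of a Schur process $(\mu(p))_{p\in L}$; see \cite{J03,DY}. By \cite{OR}, the points $\mu_i(p)-i$ form a determinantal process with kernel
\[
\frac1{(2\pi\mathrm i)^2}\oint\!\!\oint\frac{F_p(z)}{F_{p'}(w)}\frac{w^y}{z^{x+1}}\frac{dz\,dw}{z-w},\qquad F_p(z)=\frac{(1-r/z)^n}{(1-rz)^m},
\]
between $(p,x)$ and $(p',y)$. The contours are circles close to the unit circle, with $|z|>1>|w|$ if $p\preceq p'$ and $|z|<1<|w|$ otherwise. The event $G(p)\le h$ says that there is no point in $[h,\infty)$ at $p$.

The following expansion is that of \cite{BO1,BO2}, with $m$ and $n$ allowed to vary. For $l\in\mathbb Z$ put $p_l=(m-l,n-l)$ and
\[
f^p_l(x)=\sqrt{1-q}\oint_{|z|=1}\frac{(z-r)^{n-l}}{(1-rz)^{m-l+1}}\frac{dz}{2\pi\mathrm i\,z^{x+n+1}},\qquad g_l^{(m,n)}=f_l^{(n,m)}.
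\]
Then $f_l^p(x)=f_0^{p_l}(x+l)$. With $\mathsf b(z)=(z-r)/(1-rz)$ we have
\[
\frac1{z-w}=\frac{1-q}{(1-rz)(1-rw)}\cdot\frac1{\mathsf b(z)-\mathsf b(w)}.
\]
Expand the last factor in a geometric series and substitute $1/w$ for $w$. The kernel becomes $\sum_{l\ge1}f_l^p(x)g_l^{p'}(y)$ if $p\preceq p'$, and $-\sum_{l\le0}f_l^p(x)g_l^{p'}(y)$ otherwise. For $x,y\ge0$, moving the contour to infinity shows that $f_l^p(x)=0$ for $l>m$ and $g_l^{p'}(y)=0$ for $l>n'$. So the first sum stops at $\underline\kappa=\min(\kappa(p),\kappa(p'))$. Parseval's identity, with $\mathsf b$ as the variable of integration, gives $\sum_xf_l^p(x)g_{l'}^p(x)=\delta_{ll'}$.

Write $z-r=(1-q)z-r(1-rz)$ and use the binomial theorem. For $x\ge-\kappa$,
\[
f_0^p(x)=\sqrt{1-q}\;n!\,(x+m)!\sum_j\frac{(-1)^{n-j}(1-q)^jr^{x+2n-2j}}{j!\,(n-j)!\,(m-n+j)!\,(x+n-j)!}.
\]
Exchanging $m$ and $n$ and shifting $j$ gives
\[
g_0^p=\mathcal N_p^2f_0^p,\qquad\mathcal N_p(x)^2=(1-q)^{m-n}\frac{m!\,(x+n)!}{n!\,(x+m)!}.
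\]
Define $\phi_0^p=\mathcal N_pf_0^p$, and $\phi_l^p(x)=\phi_0^{p_l}(x+l)$ for $l\le\kappa$ and $x\ge-\kappa$. These functions are symmetric in $m$ and $n$, and
\[
f_l^p=\frac{\phi_l^p}{d_l(p)\mathcal N_p},\qquad g_l^p=d_l(p)\mathcal N_p\phi_l^p,\qquad d_l(p)^2=\frac{(m-l)!\,n!}{(n-l)!\,m!}.
\]
Since $f_l^pg_{l'}^p$ vanishes for $x<-\kappa$, the $\phi_l^p$ are orthonormal.

Conjugation by $\mathcal N_p$ does not change the Fredholm series. So for distinct points $p^1\preceq\dots\preceq p^M$ of $L$ and integers $h_i\ge0$, we have $\Prob(G(p^i)\le h_i\ \forall i)=\det(I-K)$ on $\bigoplus_i\ell^2([h_i,\infty))$, where
\begin{equation}\label{eq:K}
K_{ij}=\begin{cases}
\sum_{1\le l\le\underline\kappa}t_l\,\phi_l^{p^i}\otimes\phi_l^{p^j},&i\le j,\\[2pt]
-\sum_{l\le0}t_l\,\phi_l^{p^i}\otimes\phi_l^{p^j},&i>j,
\end{cases}
\qquad t_l=\frac{d_l(p^j)}{d_l(p^i)}.
\end{equation}
If $p\preceq p'$ are the two points involved, then $t_l^2$ is the product of the factors
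\[
\frac{(m+k)(n'+k)}{(m'+k)(n+k)}
\]
over $-l<k\le0$ when $l\ge1$, and over $1\le k\le-l$ when $l\le0$. Thus $t_l\le1$, and $t_l$ decreases when the points are moved apart along $L$. Put $\Delta=\vartheta(p')-\vartheta(p)$. Using $\log\frac{m'+k}{m+k}=\int_m^{m'}\frac{dt}{t+k}$ and the same formula for $n$, we get
\begin{equation}\label{eq:t}
t_l\le\Big(1+\frac{|l|}{\underline\kappa+1}\Big)^{-\underline\kappa\Delta},\qquad\text{and}\qquad
\log t_l=-|l|\Delta\big(1+O(|l|/\underline\kappa)\big)\quad\text{for }|l|\le\underline\kappa/2.
\end{equation}

For a single point, $K$ is a positive contraction of rank at most $\kappa$. Hence $\tr K\le\kappa\|K\|\le\kappa(1-\det(I-K))$. Applied to $p_j$, with $j<\kappa$ and $h,h+j\ge0$, this gives
\begin{equation}\label{eq:tailsum}
\sum_{j<l\le\kappa}\|\one_{[h,\infty)}\phi_l^p\|^2\le\kappa(p_j)\,\Prob\big(G(p_j)>h+j\big).
\end{equation}

\subsection{A determinant inequality}

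The usual continuity estimate for determinants loses the exponential of a trace norm, which is too large on our blocks. The next lemma avoids that loss. For a block operator $E$ put $|E|=\sum_{i,j}\|E_{ij}\|_1$. Let $E^+$ and $E^-$ be the parts of $E$ with $i\le j$ and $i>j$.

\begin{lem}\label{lem:det}
Let $\mathcal I=\mathcal I_+\sqcup\mathcal I_-$ be finite, and let $P$ be the projection of $\mathbb C^{\mathcal I}$ onto the coordinates in $\mathcal I_+$. For $1\le i\le M$ let $V_i:\mathcal H_i\to\mathbb C^{\mathcal I}$ be contractions from Hilbert spaces. Let $D_i$ be positive diagonal matrices whose entries are nonincreasing in $i$ on $\mathcal I_+$ and nondecreasing in $i$ on $\mathcal I_-$. Put $K_{ij}=V_i^*D_i^{-1}(P-\one_{i>j})D_jV_j$. If $|E|\le1$, then
\[
|\det(I-K-E)-\det(I-K)|\le C\min\big(|E|,\ |E^+|+|E^-||K^+|\big),
\]
with an absolute constant $C$.
\end{lem}

\begin{proof}
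Let $f_b\in\mathcal H_{i_b}$ and $g_b\in\mathcal H_{j_b}$, $1\le b\le n$, be unit vectors. We claim that
\begin{equation}\label{eq:rank}
\Big|\det\Big(I-K-\sum_{b\le n}f_b\otimes g_b\Big)\Big|\le e^{3n}.
\end{equation}
Add each $b$ to $\mathcal I$ as a new index, in $\mathcal I_+$ if $i_b\le j_b$ and in $\mathcal I_-$ otherwise. Give it the entry $1$ in every $D_i$. Extend $V_i$ to $U_i$ by the new coordinates $\pm\one_{i=i_b}\langle\cdot,f_b\rangle$, with the sign $\pm$ for $b\in\mathcal I_\pm$. Extend $V_j$ to $W_j$ by the new coordinates $\one_{j=j_b}\langle\cdot,g_b\rangle$. The perturbed kernel has blocks $A_i(P-\one_{i>j})B_j$, where $A_i=U_i^*D_i^{-1}$ and $B_j=D_jW_j$.

The operator $I+[\one_{i>j}A_iB_j]$ has determinant $1$, and its inverse is a finite Neumann series. Factor it out and use $\det(I-XY)=\det(I-YX)$. The determinant in \eqref{eq:rank} becomes the $\mathcal I_+\times\mathcal I_+$ minor of
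\[
(1-B_MA_M)\cdots(1-B_1A_1)=D_M(1-Q_M)T_{M-1}(1-Q_{M-1})\cdots T_1(1-Q_1)D_1^{-1},
\]
where $Q_i=W_iU_i^*$ and $T_i=D_{i+1}^{-1}D_i$.

Put $d=|\mathcal I_+|$. The entries of $T_i$ are at least $1$ on $\mathcal I_+$ and at most $1$ on $\mathcal I_-$. So the norm of the exterior power $\wedge^dT_i$ is the product of the entries on $\mathcal I_+$. These products cancel the contributions of $D_M$ and $D_1^{-1}$. The minor is therefore at most $\prod_i\|{\wedge^d}(1-Q_i)\|$ in modulus.

Let $n_i$ and $n_i'$ count the indices $b$ with $i_b=i$ and with $j_b=i$. Then $1-Q_i$ differs from the contraction $(1-V_iV_i^*)\oplus1$ by an operator of trace norm at most $n_i+n_i'+\sqrt{n_in_i'}\le\frac32(n_i+n_i')$. By Weyl's inequality for singular values, $\|{\wedge^d}(1-Q_i)\|\le e^{3(n_i+n_i')/2}$. This proves \eqref{eq:rank}.

The polynomial $\det(I-K-\sum_bz_bf_b\otimes g_b)$ is affine in each $z_b$. By \eqref{eq:rank} and Cauchy's estimate, the coefficient of $z_1\cdots z_n$ has modulus at most $e^{3n}$. Take singular value decompositions of the blocks, so that $E=\sum_be_bf_b\otimes g_b$ with $e_b\ge0$ and $\sum_be_b=|E|$. Then
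\begin{equation}\label{eq:expand}
\det(I-K-E)=\det(I-K)+\sum_{J\ne\emptyset}c_J\prod_{b\in J}e_b,\qquad|c_J|\le e^{3|J|},
\end{equation}
where $J$ runs over finite sets of pieces. This gives the bound $C|E|$, which suffices if $|K^+|\ge1$.

If $|K^+|<1$, apply \eqref{eq:expand} to the kernel $K^-$, obtained by deleting $\mathcal I_+$, with the perturbation $K^++E^++E^-$. The terms that use only pieces of $K^+$, together with the constant term, add up to $\det(I-K)$. The nonconstant terms that use only pieces of $E^-$ add up to $\det(I-K^--E^-)-1=0$. Every other term contains a piece of $E^+$, or pieces of both $E^-$ and $K^+$. Their sum is $O(|E^+|+|E^-||K^+|)$.
\end{proof}

We also need a consequence for two blocks. If $K_{11}$ and $K_{22}$ are positive trace class contractions and $\|K_{12}\|_1\|K_{21}\|_1\le1$, then
\begin{equation}\label{eq:two}
|\det(I-K)-\det(I-K_{11})\det(I-K_{22})|\le C\|K_{12}\|_1\|K_{21}\|_1.
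\end{equation}
To see this, approximate $K_{11}\oplus K_{22}$ by finite rank positive contractions, which are kernels of the above form with $M=1$. Conjugate by a scalar so that $K_{12}$ and $K_{21}$ have equal trace norms, and use \eqref{eq:expand}. The linear term vanishes, because the determinant is even in the off-diagonal part.

\subsection{Asymptotics of the Meixner functions}

For $|\operatorname{Re}u|<\log(1/r)$ put
\[
\Phi(u)=\log F_p(e^u),\qquad\alpha(u)=\frac{re^u}{1-re^u},\qquad\beta(u)=\alpha(-u).
\]
Then $\Phi'=m\alpha+n\beta$ and $\Phi''=m\alpha(1+\alpha)-n\beta(1+\beta)$. At $u_p=\log(\Y/\X)$, direct computation gives
\begin{equation}\label{eq:saddle}
\begin{gathered}
1+\alpha=\frac{\X}{(1-q)\sqrt m},\qquad1+\beta=\frac{\Y}{(1-q)\sqrt n},\qquad(\alpha,\beta)=\nabla a,\\
\nu:=1+\alpha+\beta=\frac\sigma\rho,\qquad\Phi'=a,\qquad\Phi''=0,\qquad\Phi'''=2\sigma^3,\qquad\frac{du_p}{d\vartheta}=-\frac1\nu.
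\end{gathered}
\end{equation}
For $|u-u_p|\le c/\nu$ we have $|\Phi''''(u)|\le C\bar\kappa^2/\kappa\le C\sigma^4/\rho$. Therefore
\begin{equation}\label{eq:Taylor}
\Phi(u_p+\zeta/\sigma)=\Phi(u_p)+a\zeta/\sigma+\zeta^3/3+O(|\zeta|^4/\rho)\qquad\text{for }|\zeta|\le c\rho.
\end{equation}

Call a quantity \emph{negligible} if it is $O(\exp(-\kappa^{\eta/20}))$. When $|\xi|\le A\log\kappa$, such a quantity is smaller than any fixed power of $\omega(\xi)/\kappa$. Given $\xi$, put $h=\lfloor a+\sigma\xi\rfloor$ and
\[
\Psi_l(y)=\sqrt{\sigma\rho}\;\phi_l^p\big(h+\lfloor\sigma y\rfloor\big),\qquad y\ge0.
\]
Thus $\rho^{-1/2}\Psi_l$ is the image of $\one_{[h,\infty)}\phi^p_l$ under an isometric embedding into $L^2(0,\infty)$.

\begin{lem}\label{lem:Meixner}
Let $\kappa$ be large, $|\xi|\le A\log\kappa$, $|\lambda|\le2\kappa^{2\eta}$ and $|l/\rho-\lambda|\le\kappa^{7\eta}/\rho$. Then, up to a negligible term,
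\[
\|\Psi_l-\ai_{\xi+\lambda}\|\le C\kappa^{-1/4}\omega(\xi+\lambda)^{1/2}.
\]
Also, if $l_*\asymp\rho\kappa^{2\eta}$, then $\sum_{l>l_*}\|\one_{[h,\infty)}\phi_l^p\|^2$ is negligible.
\end{lem}

\begin{proof}
Put $R=\kappa^{3\eta}$. We first show that, for integers $x=a+\sigma y$ with $|y|\le3R$,
\begin{equation}\label{eq:PR}
\sqrt{\sigma\rho}\;\phi_0^p(x)=\Ai(y)+O\big(R^5\rho^{-1}\omega(y)^{1/2}\big).
\end{equation}
By symmetry assume $m\ge n$. We have $a+m=\X^2/(1-q)$ and $a+n=\Y^2/(1-q)$, and
\[
e^{\Phi(u_p)-au_p}=(1-q)^{n-m}\frac{n^{n/2}\X^{a+m}}{m^{m/2}\Y^{a+n}}.
\]
Since $\sigma^2/m\asymp1/\rho$, Stirling's formula gives
\[
\sqrt{1-q}\;\mathcal N_p(x)\,\frac{e^{\Phi(u_p)-xu_p}}{1-re^{u_p}}=\sqrt\nu\,\big(1+O(R^2/\rho)\big).
\]
Take $b=\max(\sqrt{\max(y,0)},1/R)$ and $u=u_p+b/\sigma$. Integrate over $z=e^{u+\mathrm it/\sigma}$, $|t|\le\pi\sigma$, and put $\zeta=b+\mathrm it$. Then $\sqrt{\sigma\rho}\,\phi_0^p(x)$ is $1+O(R^2/\rho)$ times
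\[
\frac1{2\pi}\int e^{\Phi(u_p+\zeta/\sigma)-\Phi(u_p)-x\zeta/\sigma}\,\frac{1-re^{u_p}}{1-re^{u_p+\zeta/\sigma}}\,dt.
\]
For $|t|\le R$, the integrand is $e^{\zeta^3/3-y\zeta}(1+O(R^4/\rho))$ by \eqref{eq:Taylor}. For all $t$ we have $|e^{\zeta^3/3-y\zeta}|\le C\omega(y)^{1/2}e^{-bt^2}$, and $\frac1{2\pi}\int_\R e^{\zeta^3/3-y\zeta}dt=\Ai(y)$.

To control $|t|>R$, put $A_1=\alpha(1+\alpha)$ and $A_2=\beta(1+\beta)$, evaluated at $u$, and put $v=4\sin^2(t/2\sigma)$. Then
\[
\operatorname{Re}\Phi(u+\mathrm it/\sigma)-\Phi(u)=-\frac m2\log(1+A_1v)+\frac n2\log(1+A_2v).
\]
The derivative of this expression in $v$ is
\[
-\frac{\Phi''(u)+(m-n)A_1A_2v}{2(1+A_1v)(1+A_2v)}.
\]
Here $A_1\le C$ and $\Phi''(u)\ge b\sigma^2$. If $m\le2n$, then $A_2\le C$ too. If $m>2n$, then $(m-n)A_1\ge\Phi''(u)/2$. In both cases the derivative is at most $-cb\sigma^2$. So the integrand is at most $C\omega(y)^{1/2}e^{-cbt^2}$ on the whole circle. The range $|t|>R$ contributes $O(e^{-cR}\omega(y)^{1/2})$, and \eqref{eq:PR} follows.

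Now let $|l|\le\rho R$. By \eqref{eq:saddle} and Taylor's formula, $a(p_l)-l=a-l\nu+O(l^2\nu/\kappa)$. Also $\sigma$ and $\rho$ change by factors $1+O(|l|/\kappa)$ between $p$ and $p_l$. Hence, for $x=a+\sigma y$ with $|y|\le2R$,
\begin{equation}\label{eq:shift}
\frac{x+l-a(p_l)}{\sigma(p_l)}=y+\frac l\rho+O(R^2/\rho^2).
\end{equation}
Apply \eqref{eq:PR} at $p_l$, and use $|\Ai'(y)|\le C(1+|y|)^{1/4}\omega(y)^{1/2}$. For $0\le y\le R$ we obtain
\[
|\Psi_l(y)-\ai_{\xi+\lambda}(y)|\le CR^5\rho^{-1}\omega(\xi+\lambda)^{1/2}.
\]
Since $R^{11/2}/\rho\le C\kappa^{-1/4}$, this gives the required bound in $L^2(0,R)$.

The norm of $\ai_{\xi+\lambda}$ on $(R,\infty)$ is negligible. So is that of $\Psi_l$, by \eqref{eq:tailsum} with $j=l-1$, \eqref{eq:shift} and Lemma \ref{lem:reg}(a). The same three facts with $j=l_*$ give the last assertion.
\end{proof}

\subsection{Proof of Lemma \ref{lem:block}}

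Let $B=\{p^1,\dots,p^M\}$ in order, so that $M\le C\kappa^{5\eta}$. Write $\xi_i=\xi(p^i)$, $\tau_i=\tau(p^i)$ and $\rho=\rho(p^1)$, and put $\Omega=\sum_i\omega(\xi_i)$. Embed the kernel \eqref{eq:K} in $\bigoplus_iL^2(0,\infty)$ as above. Let $\hat K$ be its truncation to $-l_*<l\le l_*$, where $l_*=\lceil\rho\kappa^{2\eta}\rceil$.

The kernel $\hat K$ has the form required in Lemma \ref{lem:det}. Take $\mathcal I_+=\{1,\dots,l_*\}$ and $D_i=\operatorname{diag}(d_l(p^i))$, and let $V_i$ take inner products with the embedded functions $\phi_l^{p^i}$. The $V_i$ are contractions by Bessel's inequality.

The norm $|K-\hat K|$ is negligible. For $l>l_*$ this follows from Lemma \ref{lem:Meixner} and the Cauchy--Schwarz inequality. For $l\le-l_*$ it follows from \eqref{eq:t}, because $l_*\Delta\ge c\kappa^\eta$ for distinct points. By Lemma \ref{lem:det}, $\det(I-K)-\det(I-\hat K)$ is negligible.

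Next put $E=K^{\Ai}-\hat K$. The part of \eqref{eq:KAi} with $|\lambda|>l_*/\rho$ is negligible in trace norm. Write the sum in $\hat K_{ij}$ as an integral over $\lambda$, with $l=\lceil\rho\lambda\rceil$. On the block we have $\rho(p^i)/\rho=1+O(\kappa^{4\eta}/\rho)$. So \eqref{eq:t} gives
\[
t_l=e^{-|\lambda||\tau_i-\tau_j|}+O(\kappa^{4\eta}/\rho),
\]
and Lemma \ref{lem:Meixner} applies at every $p^i$. Moreover $\|\ai_{\xi_i+\lambda}\|\le C\kappa^\eta\omega(\xi_i+\lambda)^{1/2}$. The factor $\omega(\xi_i+\lambda)$ is at most $1$, and at most $\omega(\xi_i)$ when $\lambda\ge0$. Integrating in $\lambda$ and summing over $i,j$, we find
\[
|E^+|\le CM\kappa^{3\eta-1/4}\Omega,\qquad|E^-|\le CM^2\kappa^{3\eta-1/4},\qquad|\hat K^+|\le CM\kappa^{4\eta}\Omega.
\]
In particular $|E|\le1$. Lemma \ref{lem:det} gives
\[
|\det(I-K^{\Ai})-\det(I-\hat K)|\le C\kappa^{22\eta-1/4}\Omega\le C\kappa^{-1/5}\Omega.\tag*{\qed}
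\]

\subsection{Proof of Lemma \ref{lem:cov}}

In the two models put, respectively,
\[
\Theta(p,\xi|p')=\sum_{l\le\underline\kappa}t_l\,\|\one_{[h,\infty)}\phi_l^p\|^2,\qquad
\Theta(p,\xi|p')=\int_\R e^{-|\lambda||\tau(p)-\tau(p')|}\|\ai_{\xi+\lambda}\|^2\,d\lambda.
\]
(If $h<0$, the covariance vanishes and we put $\Theta=0$.) By the Cauchy--Schwarz inequality, both off-diagonal blocks have trace norm at most $(\Theta(p,\xi|p')\Theta(p',\xi'|p))^{1/2}$. The covariance bound follows from \eqref{eq:two}, and it is trivial when the product of the two $\Theta$'s exceeds $1$.

For (a), replace $p'$ by a point between $p$ and $p'$ at clock distance in $[g/2,g]$ from $p$. This can only increase $t_l$. By \eqref{eq:t}, the terms with $|l|>\rho/\log\kappa$ then have a negligible sum, and the other terms have $t_l\le e^{-c|l|g/\rho}$. For those terms Lemma \ref{lem:Meixner} gives $\|\one_{[h,\infty)}\phi_l^p\|^2\le C\rho^{-1}\omega(\xi)\log\kappa$. Summing over $l$ proves (a). The integral is estimated in the same way, by splitting it at $|\lambda|=1/\log\kappa$.

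For (b), \eqref{eq:t} and Bernoulli's inequality give $t_l\le(1+|l|/2)^{-2}$, which is summable. \qed

\section{Gibbs property and proofs of Propositions \ref{prop:Gibbs} and \ref{prop:cap}}\label{sec:Airy}

\subsection{Proof of Proposition \ref{prop:Gibbs}}

Put $\mathfrak A(t)=\A(t)-t^2$.

(a) We use a resampling argument of the kind in \cite{CH,CLW}. By continuity it suffices to bound the maximum over a finite subset of $[0,1/x]$. Condition on the first point $t$ of this set at which $\A>x$, and on the ensemble outside the top line on $(t,3\sqrt x)$. If $\A(3\sqrt x)\ge-x$, then $\mathfrak A$ dominates a bridge from $(t,x-x^{-2})$ to $(3\sqrt x,-10x)$. At time $1/x$ this bridge has median at least $x-7/\sqrt x$. So the probability to be bounded is at most
\[
2\Prob\big(\A(0)\ge x-7/\sqrt x\big)+\Prob(\A(0)<-x)\le C\bar F(x).
\]
For the second assertion, cover $[0,1]$ by $\lceil x\rceil$ such intervals; the case $x<1$ is trivial.

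(b) Let $\varphi$ be the piecewise linear function that vanishes at $-1$ and $2$ and equals $1$ on $[0,1]$. Put $Y=\mathfrak A(0)-\mathfrak A(-1)-\mathfrak A(2)+\mathfrak A(1)$. The one-point tails give $\Prob(Y>D)\le Ce^{-cD^{3/2}}$.

Condition on the ensemble outside the top line on $(-1,2)$. For $s\ge0$, adding $s\varphi$ to the top line keeps it above the second line and raises $Z$ by $s$. The Cameron--Martin factor of this shift is $e^{-sY/2-s^2/2}$. Hence, for $0\le s\le1/D$,
\[
\Prob(-\epsilon<Z\le0,\ Y\le D)\le e\,\Prob(s-\epsilon<Z\le s).
\]
Sum this over the multiples $s$ of $\epsilon$ in $[0,1/D]$. There are at least $1/(D\epsilon)$ of them, and the events on the right are disjoint. \qed

\subsection{Proof of Proposition \ref{prop:cap}}

If some $\xi<1$, the upper bound in (a) is trivial. For the other bounds we may raise each $\xi$ to $\psi$. So assume $\xi=\psi\ge1$ on $O$.

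Examine the pairs in increasing order of $\psi$. Keep a pair unless its time is within $2/\psi_0$ of the time of a pair $(t_0,\psi_0)$ already kept. The intervals $[t-1/\psi,t+1/\psi]$ of the kept pairs are disjoint. The interval of a discarded pair lies in the threefold dilation of the interval of the pair that excluded it. Hence $\Capa O\asymp\sum_{\rm kept}\bar F(\psi)$. The upper bound in (a) now follows from Proposition \ref{prop:Gibbs}(a).

For the lower bound, choose a set $O'$ of kept pairs such that $\mathfrak m=\sum_{O'}\bar F(\psi)$ lies in $[c\min(1,\Capa O),1]$. Let $Z$ count the pairs of $O'$ at which $\A(t)>\psi$. Consider two pairs with levels $\psi\le\psi'$ whose times are at distance $d$. The probability of exceeding both levels is at most the expected product of the numbers of lines above them. By the determinantal structure this is at most
\[
\tr K^{\Ai}_{11}\tr K^{\Ai}_{22}+\|K^{\Ai}_{12}\|_1\|K^{\Ai}_{21}\|.
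\]
For $\lambda\ge0$ we have $\|\ai_{\psi+\lambda}\|^2\le C\psi^{-1}\omega(\psi)e^{-2\sqrt\psi\lambda}$. So the first term is $O(\bar F(\psi)\bar F(\psi'))$, and
\[
\|K^{\Ai}_{12}\|_1\le C\bar F(\psi)\Big(\frac{\omega(\psi')}{\omega(\psi)}\Big)^{1/2}\frac{\sqrt\psi}{d+\sqrt\psi}.
\]
Split the integral for $K^{\Ai}_{21}$ at $\lambda=-\psi/2$. On the lower range use the unitarity of the Airy transform. This gives
\[
\|K^{\Ai}_{21}\|\le e^{-d\psi/2}+C\omega(\psi/2)/(1+d).
\]
The second term is therefore at most
\[
C\bar F(\psi)\Big(\frac{\omega(\psi')}{\omega(\psi)}\Big)^{1/2}\Big(e^{-d\psi/2}+\frac1{\psi(1+d)^2}\Big).
\]
The kept pairs with $2^i\psi\le\psi'<2^{i+1}\psi$ have times at least $2^{-i}/\psi$ apart. Over these pairs the last bracket sums to $O(2^i)$, and $\omega(\psi')/\omega(\psi)\le Ce^{-2^i}$. Summing over $i\ge0$ gives $O(\bar F(\psi))$. Hence $\E Z^2\le C\mathfrak m$, and
\begin{equation}\label{eq:PZ}
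1-P(O')=\Prob(Z>0)\ge(\E Z)^2/\E Z^2\ge c\,\mathfrak m.
\end{equation}
This completes (a).

For (b), take one pair of $T$ and a pair $(t,\psi)\in O'$. By \eqref{eq:KAi},
\[
\|K^{\Ai}_{12}\|_1\le C_J\,\omega(\psi)^{1/2}/|t|,\qquad\|K^{\Ai}_{21}\|_1\le C_J/|t|.
\]
By \eqref{eq:two}, the covariance of the two events is at most $C_J\omega(\psi)^{1/2}/t^2$. By the separation of the kept pairs, $\omega(\psi)^{1/2}$ has a bounded sum over the kept pairs with times in any unit interval. So \eqref{eq:Newman} gives $P(T\cup O')\le P(T)P(O')+C_J/M$. Now use \eqref{eq:PZ}. \qed

\appendix
\section{Proof of Lemma \ref{lem:reg}}

The arguments are those of \cite{Rains,EJS,CP}; see \cite{GJR} for geometric weights. We give them because we need uniformity in the aspect ratio.

Let $|u|,|v|<\log(1/r)$. Add independent geometric weights at the sites $(i,0)$ with mean $\alpha(u)$, and at the sites $(0,j)$ with mean $\beta(v)$, for $i,j\ge1$. Put $w(0,0)=0$, and let $G^{u,v}\ge G$ be the passage time from $(0,0)$. We use the Burke property \cite{GJR}: along a down-right path the increments of $G^{v,v}$ are independent. They are geometric with mean $\alpha(v)$ on right steps, and minus geometric with mean $\beta(v)$ on down steps.

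Change the parameter of the weights at $(1,0),\dots,(m,0)$ from $u$ to $v$, and apply the Burke property to $G^{v,v}(m,n)-G^{v,v}(m,0)$. This gives the identity of \cite{Rains},
\begin{equation}\label{eq:Rains}
\E\,e^{(v-u)G^{u,v}(p)}=e^{\Phi(v)-\Phi(u)}.
\end{equation}

\paragraph{Proof of (a).} Take $u=u_p-\zeta/\sigma$ and $v=u_p+\zeta/\sigma$, with $\zeta=\min(\sqrt x,c\rho)$. By Markov's inequality, \eqref{eq:Rains} and \eqref{eq:Taylor},
\[
\Prob(\chi(p)\ge x)\le\exp\big(\tfrac23\zeta^3-2\zeta x+O(\zeta^4/\rho)\big)\le e^{-\zeta x}
\]
if $c$ is small. \qed

\paragraph{Proof of (b).} Write $\kappa=\kappa_j$, $\delta=\kappa^{-\eta}$ and $\zeta=\log\kappa$. Consider a stretch of $L$ from $p_-$ to $p_+$ that meets $L_j$ and has clock length at most $3\delta$. It suffices to show that, outside an event of probability $Ce^{-c\zeta^2}$,
\begin{equation}\label{eq:osc}
|(G-a)(p)-(G-a)(p_-)|\le C\sigma\sqrt\delta\,\zeta\qquad\text{for all $p$ in the stretch.}
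\end{equation}
Indeed, $O(\kappa^{1/3+\eta})$ such stretches contain all the pairs of points in (b), and $\sigma$ varies by a factor $1+O(1/\rho)$ on each. For $\tilde\chi$, the corresponding bound follows from stationarity and the bounded density of \cite{Dau}.

Put $v=u_{p_-}+\zeta/\sigma(p_-)$ and $v'=(u_{p_-}+v)/2$, and couple the boundary weights monotonically in their parameters. Suppose that a geodesic for $G^{v,v}(p_-)$ starts with a vertical step. This remains so when the vertical weights are increased, and decreasing the horizontal weights then has no effect. So $G^{u_{p_-},v'}(p_-)=G^{v,v'}(p_-)$. By the Cauchy--Schwarz inequality, \eqref{eq:Rains} and \eqref{eq:Taylor}, this event has probability at most
\[
\E\exp\Big(\tfrac{v-v'}2\big(G^{u_{p_-},v'}-G^{v,v'}\big)(p_-)\Big)\le\exp\Big(\Phi(v')-\tfrac12\Phi(u_{p_-})-\tfrac12\Phi(v)\Big)\le e^{-c\zeta^3}.
\]
Similarly, put $u=u_{p_+}-\zeta/\sigma(p_+)$. With probability at least $1-e^{-c\zeta^3}$, a geodesic for $G^{u,u}(p_+)$ starts with a vertical step. By the ordering of geodesics, the same then holds at every point $p$ of the stretch.

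Outside these two exceptional events, the geodesic for $G^{v,v}(p_-)$ meets that for $G(p)$, and the geodesic for $G^{u,u}(p)$ meets that for $G(p_-)$. Exchanging their final segments gives
\[
G^{u,u}(p)-G^{u,u}(p_-)\le G(p)-G(p_-)\le G^{v,v}(p)-G^{v,v}(p_-).
\]

Both outer expressions are sums of independent increments. The stretch has $d_1\le Cm\delta/\rho$ right steps and $d_2\le Cn\delta/\rho$ down steps. So \eqref{eq:saddle} gives
\[
d_1(1+\alpha)^2+d_2(1+\beta)^2\le C\delta\bar\kappa/\rho\le C\delta\sigma^2.
\]
Also by \eqref{eq:saddle}, $u$ and $v$ are within $C\zeta/\sigma$ of $u_p$ throughout the stretch, and $\nabla a=(\alpha(u_p),\beta(u_p))$. Hence the means of the two sums differ from $a(p)-a(p_-)$ by $O(\delta\sigma\zeta)$.

For $|t|\le c/\nu$, each centered sum has logarithmic moment generating function at most $Ct^2\delta\sigma^2$. The values $t=\pm\zeta/(\sigma\sqrt\delta)$ are in this range. By Doob's inequality, the centered partial sums stay within $C\sigma\sqrt\delta\,\zeta$ of zero, except with probability $Ce^{-\zeta^2}$. This proves \eqref{eq:osc}. \qed

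\end{document}
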